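\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\CKh}{\mathit{CKh}}
\newcommand{\link}{\mathbf{Link}}
\newcommand{\spect}{\mathbf{Spect}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\qq}{\mathbf{q}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Functoriality without a K\"unneth formula]{Khovanov-Floer theories are functorial without a K\"unneth formula}
\author{Claude}
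\date{Autonomous unpublished manuscript}

\begin{abstract}
Baldwin, Hedden and Lobb proved that a spectral sequence starting at mod $2$ Khovanov homology is functorial for oriented link cobordisms if it respects planar isotopies and $1$-handles, satisfies a K\"unneth formula, and collapses on unlinks. We replace the last two hypotheses by one which is necessary as well as sufficient, and which holds whenever two crossings can be resolved at the same time. The result is valid over every commutative ring and includes nonorientable cobordisms. In particular, in characteristic $2$, every filtered deformation of the Khovanov differential by maps along the faces of the cube gives a functorial link invariant as soon as it squares to zero. We extend the sufficiency to all the Frobenius algebras $R[X]/(X^2-hX-t)$. Finally, we show that the number two is optimal: there is a spectral sequence which has a skein mapping cone at every crossing and is not a link invariant.
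\end{abstract}

\maketitle

\section{Introduction}

This paper determines what a spectral sequence starting at Khovanov homology needs in order to be functorial for link cobordisms. It turns out that the cube of resolutions from which such spectral sequences are usually built already supplies everything. We first recall what is known.

Khovanov homology \cite{kh1} assigns maps to link cobordisms \cite{jac,bn}. It is also the $E_2$ page of spectral sequences due to Ozsv\'ath-Szab\'o \cite{os}, Kronheimer-Mrowka \cite{km1} and Szab\'o \cite{sz}, among others. The invariance of their later pages was at first proved one theory at a time \cite{bal,km2,sz}. Baldwin, Hedden and Lobb \cite{bhl} then found a general criterion. A \emph{Khovanov-Floer theory} in their sense assigns to each oriented link diagram $D$ a class of filtered complexes over $\F=\Z/2\Z$ with $E_2=\Kh(D)$, subject to four conditions:
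\begin{itemize}
\item[(B1)] the Khovanov maps of planar isotopies lift to filtered chain maps;
\item[(B2)] so do those of $1$-handle attachments;
\item[(B3)] so does the K\"unneth isomorphism $\Kh(D\sqcup D')\to\Kh(D)\otimes\Kh(D')$;
\item[(B4)] the spectral sequence of every diagram of an unlink collapses at $E_2$.
\end{itemize}
Their main theorem \cite[Theorem 1.5]{bhl} says that the spectral sequence of such a theory is a functor on the oriented link cobordism category.

Later work strengthened the conclusion in more restrictive settings. Saltz \cite{saltz} proved functoriality up to filtered homotopy for \emph{conic strong} theories. These satisfy a K\"unneth formula, are mapping cones at each crossing, and carry maps for all handle attachments which obey a list of relations. Imori, Sano, Sato and Taniguchi \cite{isst} compared the Khovanov maps with the gauge-theoretic ones in the instanton case. Both of the general theorems assume a K\"unneth formula at the level of filtered complexes, which is separate input from the cube of resolutions. In instanton homology, for example, it requires an excision argument over families of metrics \cite[Section 5.1]{bhl}.

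\begin{question}\label{q:one}
What is the weakest substitute for {\rm(B3)} and {\rm(B4)}? Is any substitute needed for a spectral sequence that comes from a cube of resolutions?
\end{question}

Let $R$ be a commutative ring. By a \emph{rule} we mean an assignment to each diagram $D$ of a spectral sequence $\cA(D)$ with $E_2=\Kh(D;R)$. Diagrams may be all oriented or all unoriented. A rule is \emph{functorial} if the Khovanov map of every cobordism extends to all pages. In Section \ref{sec:def} we define a \emph{weak Khovanov-Floer theory}. It has the analogues of (B1) and (B2), together with one condition on resolving at most two crossings of a small split unlink. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Over any commutative ring $R$, a rule is functorial if and only if it is a weak Khovanov-Floer theory. In that case it defines a functor, up to sign,
\[\link\to\spect_R\]
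from the category of links in $S^3$ and cobordisms in $S^3\times[0,1]$ to spectral sequences, which is Khovanov homology on $E_2$. If the rule is unoriented, the cobordisms may be nonorientable.
\end{theorem}

The new condition holds automatically for cubes. Call an unoriented rule \emph{$k$-cubical} if, for any $k$ or fewer crossings of a diagram, its spectral sequence comes from an iterated mapping cone over the resolutions of those crossings (Definition \ref{def:cubical}). The three constructions named above are $k$-cubical for all $k$.

\begin{theorem}\label{thm:cube}
A $2$-cubical rule which respects planar isotopies and $1$-handles is functorial.
\end{theorem}

Here nothing is assumed about disjoint unions, unlinks, births or deaths. Theorems \ref{thm:main} and \ref{thm:cube} answer Question \ref{q:one}. For combinatorial theories they leave a single equation to check.

\begin{corollary}\label{cor:face}
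Let $R$ have characteristic $2$. Let $\partial$ be obtained from the Khovanov differential by adding higher-order terms along the faces of the cube, each determined by the corresponding resolved diagram and by optional labels at its crossings. If $\partial^2=0$, then the spectral sequence of $\partial$ is independent of the labels and is functorial for all link cobordisms.
\end{corollary}

We also recover the theorem of \cite{bhl} over any ring, and find exactly when its fourth hypothesis is needed. As there, the pages are graded by a combination $a\hh+b\qq$ of the homological and quantum gradings.

\begin{theorem}\label{thm:mult}
Suppose that a rule respects planar isotopies and $1$-handles, and that its differentials satisfy the Leibniz rule for disjoint unions. If it collapses on diagrams of unlinks, or if $b\geq0$, then it is functorial. For every grading with $b<0$, conditions {\rm(B1)--(B3)} do not imply link invariance.
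\end{theorem}

The second page can be varied as well.

\begin{theorem}\label{thm:frob}
Weak Khovanov-Floer theories are still functorial when $\Kh$ is replaced by reduced Khovanov homology. For unoriented rules graded by $\hh$, the same is true of the reduced or unreduced homology defined by any of the Frobenius algebras $R[X]/(X^2-hX-t)$. Hence Theorem \ref{thm:cube} holds in these settings.
\end{theorem}

Theorem \ref{thm:cube} suggests two stronger statements.

\begin{question}\label{q:two}
Is the skein mapping cone at a single crossing already enough? Do the $1$-handle maps of a cube always extend to a functor on total homology?
\end{question}

Both answers are negative.

\begin{theorem}\label{thm:sharp}
Let $R=\F$.
\begin{itemize}
\item[(a)] There is a $1$-cubical rule, graded by $\hh$, which respects planar isotopies and $1$-handles and collapses on unlinks, but whose $E_3$ page is not a link invariant.
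\item[(b)] There is a deformation as in Corollary \ref{cor:face} whose planar isotopy and $1$-handle maps on total homology do not extend to any functor on oriented link cobordisms.
\end{itemize}
\end{theorem}

The proof of Theorem \ref{thm:main} has three steps. First, we show that births and deaths extend to all pages. This rests on an inclusion-exclusion identity, a relative of Bar-Natan's four-tube relation \cite{bn}, which expresses three merges followed by a birth in terms of merges alone. Second, we move each Reidemeister move onto a small split unlink. This step is the device of Baldwin, Hedden and Lobb \cite[Section 4]{bhl}, who trace it to earlier work of Lobb. Third, we show that the small unlink can be created on every page. The complexes that we examine in this step are the ones familiar from the cancellation proofs of invariance in \cite{kh1,bn,bal,sz}. What replaces any knowledge of the higher differentials is a splitting of spectral sequences, which the first step provides.

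\subsection{Organization}
Section \ref{sec:bkgnd} fixes conventions and lists the facts about Khovanov homology that we use. Section \ref{sec:def} defines weak and cubical theories and deduces Theorem \ref{thm:cube} from Theorem \ref{thm:main}. Section \ref{sec:proof} proves Theorems \ref{thm:main}, \ref{thm:mult} and \ref{thm:frob}. Section \ref{sec:ex} contains examples, along with the proofs of Corollary \ref{cor:face} and Theorem \ref{thm:sharp}.

\section{Background}\label{sec:bkgnd}

\subsection{Homological algebra}
A \emph{spectral sequence} consists of graded $R$-modules $E_r$ for $r\geq2$, with differentials $d_r$ of degree $r$ and identifications $E_{r+1}=H(E_r,d_r)$. A morphism in $\spect_R$ is a sequence of chain maps $f_r$ with $f_{r+1}=(f_r)_*$. We do not require morphisms to be homogeneous, so overall shifts of grading play no role.

A morphism is determined by $f_2$, so extending to all pages is a property of a linear map $f=f_2:E_2\to E_2'$. We declare every such map to be \emph{$2$-admissible}. Inductively, $f$ is \emph{$(r+1)$-admissible} if it is $r$-admissible and $f_r$ commutes with $d_r$, and we then put $f_{r+1}=(f_r)_*$. It is \emph{admissible} if it is $r$-admissible for all $r$. Filtered chain maps induce admissible maps.

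\begin{lemma}\label{lem:adm}
Linear combinations, composites and matrices of $r$-admissible maps are $r$-admissible. The inverse of a bijective $r$-admissible map is $r$-admissible.
\end{lemma}

\begin{proof}
Induct on $r$. For the last claim, the inverse of a bijective chain map is a chain map, and the two induce inverse maps on homology.
\end{proof}

\subsection{Khovanov homology}
Diagrams lie in $\R^2$. Let $A=R[X]/(X^2)$, with multiplication $m$ and
\[\Delta(1)=1\otimes X+X\otimes1,\quad \Delta(X)=X\otimes X,\quad \epsilon(1)=0,\quad\epsilon(X)=1.\]
Write $(\CKh(D),d)$ for the Khovanov complex over $R$. A point $p$ on an edge of $D$ gives a chain map $X_p$, which multiplies by $X$ on the circle through $p$. If $J$ is a set of crossings and $I\in\{0,1\}^J$, then $D_I$ is the diagram in which those crossings are resolved according to $I$, and $|I|$ is the sum of the entries of $I$. The complex $\CKh(D)$ is an iterated mapping cone of the complexes $\CKh(D_I)$, along the $1$-handle maps with suitable signs.

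Every cobordism is represented by a \emph{movie}, that is, a sequence of planar isotopies, Reidemeister moves, $1$-handles, births and deaths. Each movie induces a map on $\Kh$, defined on the chain level over $\Z$. Up to sign and grading, this map does not depend on orientations. We use the following known result.

\begin{theorem}[\cite{jac,bn,mww}, {\cite[Proposition 3.7]{ls}}]\label{thm:kh}
Up to sign, the map of a movie depends only on the isotopy class rel boundary of the cobordism, orientable or not, in $S^3\times[0,1]$.
\end{theorem}

We write $D\sqcup U$ when $U$ lies in a disc disjoint from $D$. Then $\CKh(D\sqcup U)=\CKh(D)\otimes\CKh(U)$, and a movie in the disc with map $f$ acts by $\pm\id\otimes f$. If $C$ is a bounded complex of free modules with free homology, then $C$ is homotopy equivalent to $H(C)$, so
\begin{equation}\label{eq:kun}
H(\CKh(D)\otimes C)=\Kh(D)\otimes H(C).
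\end{equation}
This applies to $C=\CKh(U)$ when $U$ is a diagram of an unlink. In that case $\Kh(U)$ lies in homological degree $0$, and over $\Z$ its part of maximal quantum degree is infinite cyclic. Let $1_U$ be a generator of that part, and define the \emph{unit map}
\[u_U:\Kh(D)\to\Kh(D\sqcup U),\qquad v\mapsto v\otimes1_U.\]
Any movie which creates $U$ in the disc by births, planar isotopies and Reidemeister moves induces $\pm u_U$. The letter $O$ denotes a crossingless circle bounding a disc disjoint from the rest of the diagram. Its birth is $\iota=u_O$, and its death is $\id\otimes\epsilon$, which we shorten to $\epsilon$.

\subsection{Functoriality}\label{ssec:funct}
Fix integers $a$ and $b$. A \emph{rule} $\cA$ assigns to each diagram $D$ a spectral sequence $\cA(D)$ with $E_2=\Kh(D)$, graded by $a\hh+b\qq$. For an \emph{oriented} rule all diagrams and movies are oriented. For an \emph{unoriented} rule they are not, and the grading is defined up to a shift.

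A movie is \emph{admissible} if its Khovanov map is admissible, and we then say that the rule \emph{respects} it. A rule is \emph{functorial} if it respects every movie. Since morphisms of spectral sequences are determined on $E_2$, Theorem \ref{thm:kh} shows that a functorial rule assigns to isotopic cobordisms the same morphism up to sign. Choosing for each link an isotopy to generic position, as in \cite[Section 2.3]{bhl}, we obtain the functor in Theorem \ref{thm:main}. Thus only the first sentence of that theorem requires proof.

\section{Weak Khovanov-Floer theories}\label{sec:def}

The condition which replaces (B3) and (B4) involves a short list of unlink diagrams, with one type for each Reidemeister move. Up to planar isotopy, a Reidemeister III move replaces a braid word $\omega$ of length three on three strands by another such word $\omega'$.

\begin{definition}
A \emph{model} is a diagram $U$, with any orientation, which is planar isotopic to one of the following:
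\begin{itemize}
\item[(I)] a figure-eight curve, with one crossing;
\item[(II)] the closure of the two-strand braid word $\sigma\sigma^{-1}$ or $\sigma^{-1}\sigma$;
\item[(III)] the closure of $\omega^{-1}\omega'$, for $\omega,\omega'$ as above.
\end{itemize}
\end{definition}

A model of type II or III consists of two or three circles at different heights, any two of which cross twice. Let $J$ consist of the two crossings between the two lowest circles. For type I, let $J$ consist of the only crossing. Let $\ell$ be the number of negative crossings in $J$. It does not depend on orientations, and it equals $1$ for types II and III. Consider the subcomplex
\[C^+(U)=\bigoplus_{I\in\{0,1\}^J,\ |I|\geq\ell}\CKh(U_I)\ \subset\ \CKh(U).\]
It has $\CKh(U_I)$ as a quotient whenever $|I|=\ell$. So for each diagram $D$ we have maps
\begin{equation}\label{eq:span}
\Kh(D\sqcup U)\xleftarrow{\ i\ }H\big(\CKh(D)\otimes C^+(U)\big)\xrightarrow{\ j\ }\bigoplus_{|I|=\ell}\Kh(D\sqcup U_I).
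\end{equation}

\begin{definition}\label{def:weak}
A rule is a \emph{weak Khovanov-Floer theory} if:
\begin{enumerate}
\item planar isotopies are admissible, and in the oriented case so is the identity map between the groups $\Kh(D\sqcup O)$ for the two orientations of $O$;
\item $1$-handles are admissible;
\item for every $D\sqcup U$ with $U$ a model, the middle term of \eqref{eq:span} is the $E_2$ page of some spectral sequence for which $i$ and $j$ are admissible.
\end{enumerate}
In the oriented case, (3) is required for some choice of orientations of the $U_I$.
\end{definition}

Call a subset $P\subset\{0,1\}^J$ \emph{convex} if $I\leq I'\leq I''$ and $I,I''\in P$ imply $I'\in P$. A convex subset determines a subquotient complex $\CKh(D)_P$ of $\CKh(D)$.

\begin{definition}\label{def:cubical}
An unoriented rule is \emph{$k$-cubical} if the following holds for each diagram $D$ and each set $J$ of at most $k$ crossings. There is a finitely filtered differential module $(C,\partial)$, which is a direct sum of filtered modules $C_I$ for $I\in\{0,1\}^J$, with $\partial C_I\subset\bigoplus_{I'\geq I}C_{I'}$. For convex $P$, its subquotients $C_P=\bigoplus_{I\in P}C_I$ come with isomorphisms
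\[E_2(C_P)\cong H(\CKh(D)_P)\]
which commute with inclusions of subcomplexes and projections to quotients. These isomorphisms identify the spectral sequence of $C$ with $\cA(D)$, and that of $C_I$ with $\cA(D_I)$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:cube}, given Theorem \ref{thm:main}]
Apply Definition \ref{def:cubical} to $D\sqcup U$ and the distinguished set $J$ of a model $U$, and take $P=\{I:|I|\geq\ell\}$. The filtered chain maps $C\leftarrow C_P\to\bigoplus_{|I|=\ell}C_I$ induce \eqref{eq:span}. Hence the spectral sequence of $C_P$ satisfies condition (3).
\end{proof}

\section{Weak Khovanov-Floer theories are functorial}\label{sec:proof}

Say that a type of model is \emph{good} for a rule if $u_U$ is admissible for every $D\sqcup U$ with $U$ of that type. The three steps described in the introduction are the following propositions.

\begin{proposition}\label{prop:birth}
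Conditions {\rm(1)} and {\rm(2)} imply that all births and deaths are admissible.
\end{proposition}

\begin{proposition}\label{prop:reid}
Suppose that a rule respects planar isotopies and $1$-handles.
\begin{itemize}
\item[(a)] If type {\rm I} is good, then Reidemeister {\rm I} moves are admissible. If type {\rm II} is good, then Reidemeister {\rm II} moves are admissible. If types {\rm II} and {\rm III} are good, then Reidemeister {\rm III} moves are admissible.
\item[(b)] If all three types are good and births are admissible, then the rule is functorial.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop:good}
In a weak Khovanov-Floer theory all three types are good.
\end{proposition}

Together these show that weak Khovanov-Floer theories are functorial. We prove them in turn, and then prove the converse.

\subsection{Births and deaths}

\begin{lemma}\label{lem:death}
Suppose that a rule respects planar isotopies and $1$-handles. If $O$ can be joined to $D$ by a $1$-handle and the birth $\Kh(D)\to\Kh(D\sqcup O)$ is $r$-admissible, then so is the death of $O$. If $D$ is empty and the birth is admissible, then so is the death.
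\end{lemma}

\begin{proof}
Splitting $O$ off $D$ at a point $p$ gives the admissible map
\[\Delta_p(v)=v\otimes X+X_pv\otimes1.\]
The map $(\iota,\Delta_p):\Kh(D)\oplus\Kh(D)\to\Kh(D)\otimes A$ is bijective, and the second component of its inverse is $\epsilon$. Now apply Lemma \ref{lem:adm}.

If $D$ is empty, then $\cA(D)$ has no differentials for grading reasons, so $1\in\Kh(O)$ is a permanent cycle. The only possible nonzero differential in $\cA(O)$ therefore sends $X$ to a multiple of $1$, and $\epsilon$ vanishes on its image.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:birth}]
First let $D$ be nonempty. By (1) we may assume that $O$ is a small circle next to a point $p$ on an edge of $D$, oriented so that it can be merged with that edge. Place $n$ copies $O_1,\dots,O_n$ of $O$ in a row along the edge. For $S\subset\{1,\dots,n\}$ define
\begin{gather*}
F_S:\Kh(D)\otimes A^{\otimes n}\to\Kh(D)\otimes A,\\
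F_S(v\otimes a_1\otimes\dots\otimes a_n)=\Big(\prod_{k\notin S}a_k\Big)v\otimes\prod_{k\in S}a_k,
\end{gather*}
where $A$ acts on $\Kh(D)$ through $X_p$.

If $S$ is nonempty, then $F_S$ is admissible. Indeed, it is the map of the movie which merges the circles outside $S$ into the edge, merges those in $S$ with one another, and moves the resulting circle to $O$. On the other hand $F_\emptyset=\iota\mu$, where $\mu$ is the admissible map which merges all $n$ circles into the edge. We have
\begin{equation}\label{eq:ie}
\sum_S(-1)^{|S|}F_S(v\otimes a_1\otimes\dots\otimes a_n)=\prod_{k=1}^n(a_k\otimes1-1\otimes a_k)\cdot(v\otimes1).
\end{equation}
The $k$th factor equals $-\epsilon(a_k)Y$, where $Y=1\otimes X-X\otimes1$, and $Y^3=0$. So for $n=3$ the sum vanishes, and $\iota\mu$ is admissible.

We now show by induction on $r$ that all births on nonempty diagrams are $r$-admissible. Assume this for $r$. Three births give an $r$-admissible right inverse to $\mu$, so $\mu_r$ is surjective. Both $\mu_r$ and $\iota_r\mu_r$ commute with $d_r$, and so
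\[(d_r\iota_r-\iota_rd_r)\mu_r=0.\]
Hence $\iota$ is $(r+1)$-admissible, which completes the induction. By Lemma \ref{lem:death} and condition (1), deaths which leave a nonempty diagram are admissible too.

Finally consider the birth on the empty diagram. For grading reasons $\cA(O)$ has a nonzero differential on at most one page, and the only possible obstruction is a differential $d_r(1)=cX$. The isomorphism $(\iota,\Delta_p)$ shows that $\cA(O\sqcup O)$ has no differentials before page $r$. There are two births from $O$ to $O\sqcup O$, and both are admissible. They show that $d_r(1\otimes1)$ equals both $cX\otimes1$ and $c\,1\otimes X$. So $c=0$, and the birth is admissible. The death is admissible by Lemma \ref{lem:death}.
\end{proof}

\subsection{Reidemeister moves}

\begin{proof}[Proof of Proposition \ref{prop:reid}]
We follow \cite[Section 4]{bhl}. Reidemeister maps are bijective, so by Lemma \ref{lem:adm} it is enough to treat one direction of each move.

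To add a kink to an edge, create a model of type I beside the edge and join one of its lobes to the edge by a $1$-handle. The birth cancels the $1$-handle, so this cobordism is isotopic to the Reidemeister I move, followed by a planar isotopy. By Theorem \ref{thm:kh} the Reidemeister map is admissible.

Next let $w$ be a braid word on $k$ strands, together with an isotopy of braids from the trivial braid to $w$. Suppose that $D$ contains $k$ parallel strands. Beside them, create the closure of $w$ by $k$ concentric births followed by the given isotopy. Position and orient it so that its $k$ closing arcs face the parallel strands and run opposite to them. Attach $k$ successive $1$-handles, starting with the nearest pair of arcs. After a planar isotopy, this inserts $w$ into the parallel strands.

The $1$-handles are disjoint from the support of the braid isotopy, so they can be attached before it, and they then cancel the births. Thus the cobordism is isotopic to the trace of the braid isotopy performed in $D$. The map of this trace is therefore admissible whenever the unit map of the closure of $w$ is.

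Taking $w=\sigma^{\pm1}\sigma^{\mp1}$ gives the Reidemeister II move. For the Reidemeister III move, insert $w=\omega^{-1}\omega'$ after $\omega$, and cancel $\omega\omega^{-1}$ by three Reidemeister II moves. The result is the trace of an isotopy of braids from $\omega$ to $\omega'$. Any two such isotopies are homotopic, because configuration spaces of the plane are aspherical. So this cobordism is isotopic to the Reidemeister III move. This proves (a).

For (b), only deaths remain. Lemma \ref{lem:death} covers all of them unless the rule is oriented, $D$ is nonempty, and $O$ has the wrong orientation to be joined to $D$. In that case, turn $O$ over by two Reidemeister I moves and then cap it off. This movie is admissible, and its cobordism is isotopic to the death of $O$.
\end{proof}

\subsection{Creating the models}

Proposition \ref{prop:good} consists of the next two lemmas. In both, $\cA$ is a weak Khovanov-Floer theory, so births and deaths are admissible.

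\begin{lemma}
Type {\rm I} is good.
\end{lemma}

\begin{proof}
If the crossing is negative, then $j$ is the identity, so $i:\Kh(D\sqcup U_1)\to\Kh(D\sqcup U)$ is admissible. Here $U_1$ consists of two circles and $\Kh(U)=\operatorname{coker}\Delta$, with $1_U$ represented by $\pm1\otimes1$. So $\pm u_U$ is the composite of two births and $i$.

If the crossing is positive, then $i$ is the identity, so $j:\Kh(D\sqcup U)\to\Kh(D\sqcup U_0)$ is admissible. Here $\Kh(U)=\ker m$ has basis $1\otimes X-X\otimes1$ and $X\otimes X$, and the first of these is $\pm1_U$. The death of the second circle sends them to $1$ and $X$. So $\epsilon j:\Kh(D\sqcup U)\to\Kh(D\sqcup O)$ is an admissible bijection, and $u_U=\pm(\epsilon j)^{-1}\iota$.
\end{proof}

\begin{lemma}\label{lem:square}
Types {\rm II} and {\rm III} are good.
\end{lemma}

\begin{proof}
We run the same argument twice, first for type II and then for type III. The second time, Reidemeister II moves are known to be admissible by Proposition \ref{prop:reid}(a).

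Resolving the two lowest circles of $U$ at $J$ gives crossingless diagrams $V_I$. The diagrams $V_{00}$ and $V_{11}$ are single circles. For a suitable ordering of $J$, the diagram $V_{01}$ is a nested pair of circles and $V_{10}$ is a pair which is not nested. For type II we have $U_I=V_I$. For type III, $U_I$ consists of $V_I$ and one more circle lying above it. A generic isotopy carries this circle off $V_I$. Since $V_I$ has no crossings, \emph{this isotopy uses only Reidemeister II moves}. As a cobordism it commutes with the $1$-handles between the $V_I$. In both cases we therefore have the following.
\begin{itemize}
\item[(i)] The unit maps of $U_{01}$ and $U_{10}$ are admissible.
\item[(ii)] The $1$-handle maps from $\Kh(U_{00})$ to $\Kh(U_{01})$ and $\Kh(U_{10})$ are injective, being splits. Those from $\Kh(U_{01})$ and $\Kh(U_{10})$ to $\Kh(U_{11})$ are merges, and they send $1_{U_{01}}$ and $1_{U_{10}}$ to $\pm1_{U_{11}}$.
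\item[(iii)] There is an admissible movie $\kappa$ from $D\sqcup U_{11}$ to $D\sqcup U_{10}$, supported in the disc, whose composite with the merge induces an isomorphism.
\end{itemize}
For (iii), carry off the top circle if there is one, shrink $V_{11}$ to one circle of $V_{10}$, create the other by a birth, and bring the top circle back. In the oriented case we orient $U_{11}$ so that this movie is oriented.

Work for the moment over $\Z$ and without $D$, and put $H^+=H(C^+(U))$. By (ii) and (iii), the long exact sequence of the mapping cone $C^+(U)$ reduces to
\begin{equation}\label{eq:ses}
0\to H^+\xrightarrow{\ j\ }\Kh(U_{01})\oplus\Kh(U_{10})\to\Kh(U_{11})\to0,
\end{equation}
and the image of $\kappa$ is a complement to the image of $j$. In particular $H^+$ is free. Its part of maximal quantum degree is generated by a class $z$ with $j(z)=(1_{U_{01}},\pm1_{U_{10}})$.

The quotient $\CKh(U)/C^+(U)$ is $\CKh(U_{00})$. The connecting map $\Kh(U_{00})\to H^+$ is injective, because its composite with $j$ is a pair of splits. So $i:H^+\to\Kh(U)$ is surjective, and its kernel is the image of the connecting map. This kernel vanishes in the degree of $z$, since $\Delta(1)$ has lower quantum degree than $1\otimes1$. It follows that $i(z)=\pm1_U$.

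Now change coefficients to $R$ and tensor with $\Kh(D)$, using \eqref{eq:kun}. Equip $\Kh(D)\otimes H^+$ with the spectral sequence of condition (3). Then
\[(j,\kappa):\big(\Kh(D)\otimes H^+\big)\oplus\Kh(D\sqcup U_{11})\to\Kh(D\sqcup U_{01})\oplus\Kh(D\sqcup U_{10})\]
is an admissible bijection. By Lemma \ref{lem:adm}, $j$ has an admissible left inverse $\rho$. For $v\in\Kh(D)$ we obtain
\[\pm u_U(v)=i(v\otimes z)=i\rho j(v\otimes z)=i\rho\big(u_{U_{01}}(v),\pm u_{U_{10}}(v)\big).\]
So $u_U$ is admissible by (i).
\end{proof}

\subsection{The converse, and multiplicative theories}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:birth}, \ref{prop:reid} and \ref{prop:good} show that a weak Khovanov-Floer theory is functorial. Conversely, let $\cA$ be functorial. It respects planar isotopies and $1$-handles, so it remains to check the second half of (1), and (3).

Turning $O$ over induces a graded automorphism of $\Z[X]/(X^2)$. Up to sign this is the identity or the map $\phi$ with $\phi(1)=1$ and $\phi(X)=-X$. A punctured torus followed by a birth induces the map $\psi$ with $\psi(1)=2$ and $\psi(X)=0$, for either orientation of the new circle. Since $\psi-\phi=\id$, the identity is admissible in both cases. This proves (1).

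Conjugating by Reidemeister moves, we see that reversing any component of a split unlink is admissible. Every properly embedded surface in the product of a disc and an interval is orientable. Hence every linear combination of such surfaces, between crossingless diagrams in a disc disjoint from $D$, induces an admissible map.

For (3) we use Bar-Natan's category, whose morphisms are matrices of these linear combinations. The Reidemeister maps are homotopy equivalences of complexes in that category \cite[Theorem 1]{bn}. We claim that $C^+(U)$ is homotopy equivalent there to a direct sum of crossingless diagrams $W_k$. For type I, it is the complex of the unlink diagram $U$ or $U_1$. For the other types it is an extension of the complex of $U_{01}$ by the complex of the unlink diagram $U_{1*}$, in which only the first crossing is resolved. Each of these is equivalent to one crossingless diagram. The two lie in the same homological degree, by \eqref{eq:ses}, so the extension splits. This proves the claim.

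Give the middle term of \eqref{eq:span} the spectral sequence $\bigoplus_k\cA(D\sqcup W_k)$. After $U$ and the $U_I$ are made crossingless by Reidemeister moves, $i$ and $j$ become matrices of linear combinations of surfaces as above. So they are admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
The Leibniz hypothesis means that $\Kh(D)\otimes\Kh(U)\to\Kh(D\sqcup U)$ induces pairings on all pages, with $d_r(xy)=d_r(x)y\pm x\,d_r(y)$. Over $\F$ this follows from (B3). It implies that multiplication on the right by a permanent cycle is admissible. So by Proposition \ref{prop:reid}(b), it is enough that $1_U$ be a permanent cycle for every unlink diagram $U$. This is clear if $\cA(U)$ collapses. It also holds if $b\geq0$, because $1_U$ then has maximal degree and all differentials raise degree.

Now let $b<0$ and $R=\F$. For each crossing $x$ choose a point $o(x)$ on the overstrand near $x$, and give $\Kh(D)$ the differential $\sum_xX_{o(x)}$. It has degree $-2b\geq2$ and square zero. It is independent of the choices, since over $\F$ the action of $X_p$ on homology depends only on the component containing $p$ \cite{hn}. It commutes with planar isotopies and $1$-handles, and it is additive under disjoint union. So (B1)--(B3) hold. But the resulting homology is zero for a one-crossing unknot, and two-dimensional for $O$.
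\end{proof}

\subsection{Other Frobenius algebras}

Let $A=R[X]/(X^2-hX-t)$, with $\epsilon(1)=0$ and $\epsilon(X)=1$ \cite{kh2}, and put $\delta=h^2+4t$. For the reduced theory, fix a root $\alpha\in R$ of $X^2-hX-t$, and divide the complex of a based diagram by the image of $X_*-\alpha$, where $*$ is the basepoint. We regard based diagrams and movies as tangles with two ends and their cobordisms. In all these settings Theorem \ref{thm:kh} holds for isotopies in $\R^3\times[0,1]$, by Bar-Natan's proof for tangles \cite{bn}; see \cite[Section 3]{ls} for the nonorientable case. The functors of Theorem \ref{thm:frob} are defined on the corresponding categories.

\begin{lemma}\label{lem:lee}
Let $\cA$ be an unoriented rule for one of these homology theories, graded by $\hh$ and satisfying {\rm(1)} and {\rm(2)}. For each nonempty $D$ there is an $M$ such that $\delta^Md_r=0$ in $\cA(D\sqcup O_1\sqcup\dots\sqcup O_n)$ for all $r$ and $n$.
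\end{lemma}

\begin{proof}
Attaching a $1$-handle along an arc from $p$ to $q$, and then its reverse, induces the admissible map $T=X_p+X_q-h$. Choose arcs in the complement of the diagram which join the link components of $D$ in a tree.

Work first over the universal ring, which is $\Z[h,t]$, or $\Z[h,\alpha]$ in the reduced case, and invert $\delta$. After the faithfully flat extension which adjoins the roots of $X^2-hX-t$, the operators $X_p$ are simultaneously diagonalizable. Then $T^2/\delta$ is the projection onto the summand where $X_p=X_q$. Taking products, over the chosen arcs, of $T^2/\delta$ or $1-T^2/\delta$, we get orthogonal idempotent chain maps $e_k$ of $\CKh(D)$ with sum $1$.

By Lee's theorem (\cite{lee,tur}, see also \cite[Section 2]{ls}), the homology over the extended ring is free on classes indexed by the orientations of $D$. In the reduced case the orientation of the based component is fixed. Each class is an eigenvector of $X_p$, with eigenvalue recording the orientation of the component through $p$. Opposite orientations of $D$ have the same homological degree. So the image of $e_k$ has projective homology concentrated in one degree, and $e_k$ is homotopic to a chain map which is nonzero in only that degree.

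Clear denominators in these maps and homotopies, and change coefficients to $R$. For a suitable $N$ we obtain polynomials $\pi_k=\delta^Ne_k$ in the maps $T$, such that $\sum_k\pi_k^2=\delta^{2N}$ and each $\pi_k$ vanishes on $\Kh(D)$ outside one homological degree. The same polynomials have the same properties for $D\sqcup O_1\sqcup\dots\sqcup O_n$. They are admissible, and $d_r$ changes the homological degree. Therefore $\delta^{2N}d_r=\sum_k\pi_kd_r\pi_k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frob}]
The disc containing $U$ never contains the basepoint, so the reduced complex of $D\sqcup U$ is the reduced complex of $D$ tensored with $\CKh(U)$. With this understood, the proofs of Propositions \ref{prop:birth}, \ref{prop:reid} and \ref{prop:good} apply to reduced Khovanov homology without change.

Now let $h$ and $t$ be arbitrary. Replace $\Z$ by the graded ring $\Z[h,t]$ in the definition of $1_U$ and in Lemma \ref{lem:square}. We now have $\Delta_p(v)=v\otimes X+(X_p-h)v\otimes1$. The map $(\iota,\Delta_p)$ is still bijective, and $\id\otimes\epsilon$ still maps $\ker m$ isomorphically onto $A$. So Lemma \ref{lem:death} and Propositions \ref{prop:reid} and \ref{prop:good} go through, once births are admissible. Births and deaths involving the empty diagram are admissible because both spectral sequences lie in one homological degree.

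It remains to repair the induction in Proposition \ref{prop:birth}. Assume that births are $r$-admissible, so that deaths are too. We now have $Y^3=\delta Y$. For $n=2M+1$, with $M$ as in Lemma \ref{lem:lee}, the sum \eqref{eq:ie} is therefore $-\delta^Mg$, where
\[g=\big(\Delta_p-\iota\circ(2X_p-h)\big)\circ\epsilon^n.\]
The map $2X_p-h$ is a split followed by a merge, so $g$ is $r$-admissible. Both composites of $\delta^Mg_r$ with $d_r$ vanish by Lemma \ref{lem:lee}. So $\delta^Mg$ is $(r+1)$-admissible, and hence so is $\iota\mu$. As before, the surjectivity of $\mu_r$ implies that $\iota$ is $(r+1)$-admissible.
\end{proof}

\section{Examples and counterexamples}\label{sec:ex}

\subsection{Floer-theoretic cubes}\label{ssec:floer}

Let $R$ have characteristic $2$. Suppose that each unoriented diagram $D$ is assigned a nonempty family of differential modules $C=\bigoplus_IC_I$, where $I$ runs over complete resolutions and $\partial C_I\subset\bigoplus_{I'\geq I}C_{I'}$. Filter $C$ by $|I|$. Suppose that we are given isomorphisms $H(C_I)\cong\CKh(D_I)$ which identify $(E_1,d_1)$ with the Khovanov complex, and that:
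\begin{itemize}
\item each face of a complex for $D$ is a complex for the corresponding resolved diagram;
\item the map of any planar isotopy is admissible, for any choice of complexes at its two ends.
\end{itemize}

\begin{proposition}\label{prop:floer}
Such a construction defines a functorial unoriented rule.
\end{proposition}

\begin{proof}
The constant isotopy shows that the spectral sequence depends only on $D$. The first hypothesis makes the rule $k$-cubical for all $k$. Given a $1$-handle from $D$ to $D'$, form the diagram with one more crossing whose two resolutions are $D$ and $D'$. A complex for it is the cone of a filtered chain map which induces the $1$-handle map on $E_1$. Now apply Theorem \ref{thm:cube}.
\end{proof}

For the constructions of Kronheimer-Mrowka and, in reduced form, of Ozsv\'ath-Szab\'o, these hypotheses are the ones used in \cite[Sections 5.1 and 5.2]{bhl} to check (B1) and (B2). Their functoriality for oriented cobordisms is due to \cite{bhl}. Proposition \ref{prop:floer} obtains it, together with the nonorientable case, with no appeal to excision or to connected sums of Heegaard diagrams.

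\subsection{Face deformations}\label{ssec:face}

Let $R$ have characteristic $2$, and let $a\in\{0,1\}$. We allow each crossing to carry a label, chosen freely from a nonempty set and carried along by planar isotopies. For each labelled diagram $D$, suppose that we are given a linear map
\[\Phi_D:\CKh(D_{0\cdots0})\to\CKh(D_{1\cdots1})\]
which is natural under planar isotopy and is a sum of terms raising $a\hh+b\qq$ by at least $2$. For complete resolutions $I\leq I'$, let $D_{I,I'}$ be obtained by resolving the crossings at which $I$ and $I'$ agree. Put
\[\partial=d+\sum_{I\leq I'}\Phi_{D_{I,I'}}.\]
We call this a \emph{face deformation} if $\partial^2=0$ for all $D$. Its spectral sequence then has $E_2=\Kh(D)$. This is the precise setting of Corollary \ref{cor:face}. Examples are the complexes of Szab\'o \cite{sz} and Sarkar-Seed-Szab\'o \cite{sss}, where the labels are the decorations, and Bar-Natan's complex \cite{bn,tur}.

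\begin{proof}[Proof of Corollary \ref{cor:face}]
As in Proposition \ref{prop:floer}, we obtain a rule on labelled diagrams which is $2$-cubical and respects planar isotopies and $1$-handles. The proofs of Propositions \ref{prop:birth}, \ref{prop:reid} and \ref{prop:good} apply to every labelling of $D$ and of the models. So all movies are admissible, and Reidemeister moves may create and remove crossings with any labels.

To change the label of a crossing $\sigma$, pass from $\sigma$ to $\sigma\sigma^{-1}\sigma$ by a Reidemeister II move, putting the new label on the last crossing. Then cancel the first two crossings. This movie is admissible, and by Theorem \ref{thm:kh} its map is $\pm\id$.
\end{proof}

\subsection{Theories with no K\"unneth formula}\label{ssec:nokun}

Let $R=\F$. Let $\nu$ be Shumakovitch's operator \cite{sh1}, which acts at each vertex of the cube as the derivation with $\nu(X)=1$ on every circle. It commutes with all merge and split maps, and it satisfies $\nu^2=0$ and $\nu X_p+X_p\nu=\id$. Let $\beta$ be the Bockstein operation on $\Kh$ associated with $\Z/4\Z$, and put
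\[\tau=\beta\nu+\nu\beta.\]
By \cite{sh2}, $\tau$ is induced by Turner's differential $d_T$, where $d+d_T$ is Bar-Natan's differential. In particular $\tau^2=0$. Since $\beta^2=\nu^2=0$, the map $\tau$ commutes with $\beta$ and with $\nu$. Hence $\beta\tau$ has square zero, and it commutes with $\nu$ because $[\nu,\beta\tau]=\tau^2$. The three maps $\nu,\beta,\tau$ are derivations for disjoint union, and they commute with all movie maps.

Let $K$ be a diagram of the right-handed trefoil. Its integral Khovanov homology is $\Z$ in bidegrees $(0,1)$, $(0,3)$, $(2,5)$, $(3,9)$ and $\Z/2\Z$ in bidegree $(3,7)$ \cite{kh1}. Let $x,y',y$ be the nonzero classes of $\Kh(K;\F)$ in bidegrees $(2,7),(3,7),(3,9)$. Then $\beta x=y'$ and $\nu x=0$. Also $\nu y'=y$, because $\nu$ is acyclic. Thus $\tau x=y$, and
\begin{equation}\label{eq:tref}
\beta\tau(x\otimes x)=y\otimes y'+y'\otimes y\neq0.
\end{equation}

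The rule with $d_2=\beta\tau$ and no later differentials is therefore a weak Khovanov-Floer theory which collapses on $K$ but not on $K\sqcup K$. So it is not a Khovanov-Floer theory. There are such examples among face deformations too. Over $\F[\eta]/(\eta^2)$, with the grading $\qq$, take $\partial=d+\eta\nu d_T$. Then $d_4=\eta\nu\tau$ kills $x\in\Kh(K)$ and $X\in\Kh(O)$, but sends $x\otimes X$ to $\eta\,y\otimes1$.

\subsection{One crossing is not enough}

We keep the notation of Subsection \ref{ssec:nokun}. Write $X_L$ for the action on homology of $X_p$, where $p$ lies on the link component $L$. For a crossing $c$, let $o(c)$ and $u(c)$ be the components of the over- and understrand. Choose a generic ray $\gamma_c$ from $c$ to infinity, and define
\begin{equation}\label{eq:P}
P_D=\sum_c\ \sum_{p\in\gamma_c\cap D,\ p\neq c}(X_{o(c)}+X_{u(c)})(X_p+X_{o(c)}).
\end{equation}
A point $p$ on $o(c)$ or $u(c)$ contributes zero. Every other component contributes according to its winding number about $c$ modulo $2$. So $P_D$ is independent of the rays. The formula is modelled on the triple invariant of doodles of Fenn and Taylor \cite{ft}.

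\begin{lemma}\label{lem:P}
The maps $P_D$ commute with $\nu$, with planar isotopies, with $1$-handles, and with the skein maps $\Kh(D_1)\to\Kh(D)\to\Kh(D_0)$ at every crossing.
\end{lemma}

\begin{proof}
The operator $\nu$ commutes with every $X_p+X_q$, and the claim for planar isotopies is clear. A $1$-handle or a resolution takes place in a small disc. Choose the rays of the crossings outside this disc so that they avoid it. The corresponding terms of \eqref{eq:P} are then the same polynomial, before and after the change, in operators $X_p$ with $p$ outside the disc. These commute with the maps in question.

For a resolution at $c$, there remain the terms of $c$ itself. They are multiples of $X_{o(c)}+X_{u(c)}$, which equals $X_p+X_q$ for any two adjacent ends $p,q$ of the crossing. Choosing ends which are joined in $D_1$ shows that these terms vanish on the image of $\Kh(D_1)$. Choosing ends which are joined in $D_0$ shows that their image maps to zero in $\Kh(D_0)$.
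\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Put $\theta=\beta\tau P_D$. It has homological degree $2$, and it has all the commutation properties in Lemma \ref{lem:P}, because $\beta\tau$ has them too. Define a rule by
\[d_2=\theta\nu,\qquad d_r=0\ \text{ for }r>2.\]
It respects planar isotopies and $1$-handles, and it collapses on unlinks for grading reasons.

We check that it is $1$-cubical. For $J=\emptyset$, use the complex $(\Kh(D),\theta\nu)$. Now fix a crossing of $D$, and a point $p$ away from it. Let $N$, $N_1$ and $N_0$ be the kernels of $\nu$ on $\CKh(D)$, $\CKh(D_1)$ and $\CKh(D_0)$. Then $\CKh(D)=N\oplus X_pN$ as complexes, with $\nu(X_pn)=n$, and similarly for $D_0$ and $D_1$. So $0\to N_1\to N\to N_0\to0$ is exact, and its long exact sequence is the kernel of $\nu$ on the skein exact sequence. The map $\theta$ restricts to an endomorphism of this long exact sequence.

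This endomorphism is induced by a chain map $\tilde\theta:N\to N$ of degree $2$ which preserves $N_1$. To see this, decompose the pair $(N,N_1)$ by cancellation into pairs of acyclic complexes and shifts of the three pairs
\[(\F,\F),\qquad(\F,0),\qquad(\F\xrightarrow{1}\F,\ 0\to\F).\]
The long exact sequence of each of these three is generated by one class. This class lies in the homology of the subcomplex, of the whole complex, and of the quotient, respectively. Any class in the corresponding homology group of $(N,N_1)$ is the image of that generator under a map of pairs. So $\tilde\theta$ can be defined one summand at a time.

Give $\CKh(D)$ the differential $\partial=d+\tilde\theta\nu$, filtered by $\hh$. It squares to zero because $\nu\tilde\theta=0$, and its spectral sequence has $d_2=\theta\nu$. Suppose that $n+X_pn'$ is a homogeneous $d$-cycle whose class is killed by $d_2$. Then $\tilde\theta n'=dn''$ for some $n''\in N$ of the next degree, and $n+X_pn'+n''$ is a $\partial$-cycle. So all later differentials vanish. The same reasoning applies to the subcomplex $\CKh(D_1)$ and the quotient $\CKh(D_0)$. Thus the rule is $1$-cubical.

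Finally let $U$ be a model of type III, with components $1,2,3$, and place $K$, $K$ and $U$ side by side to form $D$. Self-crossings contribute nothing to \eqref{eq:P}. Of the two crossings between any two circles of $U$, exactly one lies inside the third circle. So
\[P_D=3e=e,\qquad\text{where } e=X_1X_2+X_2X_3+X_3X_1.\]
The class $x\otimes x\otimes1_U$ lies in $\ker\nu=\operatorname{im}\nu$. The derivations $\beta$ and $\tau$ vanish on $\Kh(U)$, so \eqref{eq:tref} gives
\[\theta(x\otimes x\otimes1_U)=(y\otimes y'+y'\otimes y)\otimes e1_U\neq0.\]
Hence $d_2\neq0$ for $D$. The diagram $D'=K\sqcup K\sqcup O\sqcup O\sqcup O$ represents the same link and has $P_{D'}=0$. So the $E_3$ pages of $D$ and $D'$ have different dimensions.
\end{proof}

\subsection{Total homology}

Our last example modifies the sum of a saddle and a dotted saddle from \cite[Section 5.5]{bhl}, by adding the dotted term along only some edges of the cube.

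\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Colour the regions of each crossingless diagram black and white alternately, with the unbounded region white. Call a split \emph{black} if its surgery arc lies in a black region. Define $\partial$ by replacing $\Delta$ with $\Delta'=\Delta\circ(1+X)$ at each black split in the cube. The new terms raise the grading $-\qq$ by $2$.

To see that $\partial^2=0$, consider a square face with its two arcs. Surgery along one arc does not change the colour of the other. There are three cases.
\begin{itemize}
\item Whether each arc merges or splits does not depend on the order. Then the two composites carry the same factors $1+X$, on the same components of the cobordism.
\item In either order, a merge is followed by a split. Then both arcs join the same two circles. So they lie in the same region and have the same colour.
\item In either order, a split is followed by a merge. Then both composites vanish, since $m\Delta=0$.
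\end{itemize}
So $\partial$ is a face deformation. On a crossingless diagram its homology is a tensor power of $A$, and its $1$-handle maps are $m$, $\Delta$ and $\Delta'$.

Suppose that a functor $\Psi$ extends these maps and those of planar isotopies. Let $D$ be a circle. Let $O$ be a small circle outside or inside $D$, oriented so that it can be merged with $D$. In characteristic $2$ we have $Y^2=0$, so \eqref{eq:ie} with $n=2$ reads
\begin{equation}\label{eq:two}
\iota\mu=F_{\{1\}}+F_{\{2\}}+F_{\{1,2\}}.
\end{equation}
The map $\mu$ and the three maps on the right involve only merges, so they are the values of $\Psi$ on the corresponding movies. Precompose with the value of $\Psi$ on the births of $O_1$ and $O_2$. The movie for $\mu$ then becomes isotopic to the identity, and each of the other three becomes isotopic to the birth of $O$. So $\Psi$ sends the birth of $O$ to $\iota$.

Now run these four movies backwards. If $O$ is outside $D$, all the resulting splits are black. The map $\Delta'$ is the transpose of $m$ for the trace $\epsilon'(f)=\epsilon((1+X)f)$. Transposing \eqref{eq:two} and composing with two deaths, we find in the same way that $\Psi$ sends the death of $O$ to $\id\otimes\epsilon'$. If $O$ is inside $D$, none of the splits is black, and $\Psi$ sends the death of $O$ to $\id\otimes\epsilon$.

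Thus the cylinder on $D$ together with a small unknotted sphere acts by $\epsilon'(1)=1$ if the sphere is outside, and by $\epsilon(1)=0$ if it is inside. These two oriented cobordisms are isotopic in $\R^3\times[0,1]$, which is a contradiction.
\end{proof}

\end{document}
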